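\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,lmodern,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cir}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\MB}{\mathcal M_B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wild character varieties and completeness of AD dualities]{Isomorphisms of wild character varieties and completeness of the type $A$ Argyres--Douglas dualities}
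\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douçot has shown that the dualities between type $A$ Argyres--Douglas theories found by Beem, Martone, Sacchi, Singh and Stedman come from Fourier transforms, Möbius transformations and twists acting on formal data of connections on $\mathbb P^1$. We strengthen this in three ways. We lift every duality to an algebraic symplectic isomorphism of wild character varieties. We determine, in positive dimension, exactly when these varieties are nonempty. Finally we prove a converse: once one elementary duality is added, the list accounts for all equivalences between the discrete parameters, whether these come from arbitrary operations on connections or from isomorphisms of Seiberg--Witten integrable systems. The proofs rest on a description of the Stokes data by rational matrix functions, and on the uniqueness of a minimal rational surface attached to the formal data.
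\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
This article asks whether the known dualities between type $A$ Argyres--Douglas theories identify the associated moduli spaces, and whether there are other dualities.

\subsubsection{Dualities and operations on connections}
Such a theory is specified by singularity data on $\mathbb P^1$, regular at $0$ and irregular at $\infty$ \cite{Xie}. Three families of dualities were found in \cite{BMSSS}. Douçot \cite{D} realized them as compositions of \emph{basic operations} on irreducible connections: the Fourier transform $F$, Möbius transformations, and twists by rank one connections. His theorem concerns formal data and assumes that they are \emph{effective}, that is, that they come from an irreducible connection. The isomorphism of the moduli spaces is stated there as an expectation.

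\subsubsection{Isomorphisms of wild character varieties}
The wild character varieties of \cite{B14,BY} are symplectic moduli spaces of Stokes data. Boalch constructed symplectic isomorphisms between them in the unramified, simply-laced case \cite{B15}. Mochizuki gave a general procedure for the Fourier transform of Stokes data \cite{Moc}. The work closest to ours is that of Douçot and Hohl \cite{DH}. For connections of pure slope $>1$ with no singularity at $0$, they identify the Fourier transform with Gale duality, and they list the relation with symplectic structures as a question.

\subsubsection{Existence and classification}
Effectivity is a Deligne--Simpson problem. The tame problem is solved \cite{CBH,Shu}, and rigid data are handled by the Katz--Deligne--Arinkin algorithm \cite{Ar}. For our singularities, \cite{KLMNS,JY} decide the existence of a possibly reducible connection, when the tame part at infinity has rank at most one. Rains has developed a general dictionary between differential equations and anticanonical rational surfaces \cite{R13,R19}. We know of no earlier proof that a list of Argyres--Douglas dualities is complete.

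\subsection{Main results}
An \emph{AD-$A$ datum} $\Sigma$ has $m$ wild Stokes circles at infinity, of slope $s/r$ and with formal monodromies $t_1,\dots,t_m$, and two tame conjugacy classes $\cC_0,\cC_\infty$ (Definition \ref{def:datum}). Throughout we write
\[
n=ms,\qquad b=mr,
\]
and $\MB(\Sigma)$ denotes the symplectic wild character variety of irreducible Stokes data.

\subsubsection{The dualities are symplectic isomorphisms}
The \emph{elementary dualities} are listed in §\ref{sec:ops}. They include all the allowed operations of \cite{D}, and hence generate the three dualities of \cite{BMSSS}.

\begin{theorem}[§\ref{sec:proofA}]\label{thm:A}
If $\Sigma'$ is obtained from $\Sigma$ by elementary dualities, then $\MB(\Sigma)$ and $\MB(\Sigma')$ are isomorphic as algebraic symplectic varieties.
\end{theorem}

The isomorphisms are explicit. We identify $\MB(\Sigma)$ with a space of rational $n\times n$ matrices $R(w)$, on which the dualities act by scalar multiplication and by inversion.

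\subsubsection{Effectivity}
Consider the two conditions
\begin{enumerate}
\item[(H)] for each $\alpha\in\C^*$, the classes $\cC_0$ and $\cC_\infty$ have together at most $n$ Jordan blocks with eigenvalue $\alpha$;
\item[(D)] $\det\cC_0=(-1)^{m(r-1)}\,t_1\cdots t_m\det\cC_\infty$.
\end{enumerate}
Assume (H). List the column heights of the Young diagrams of $\cC_0$, together with the complements to $n$ of the column heights for $\cC_\infty$, and discard the values $0$ and $n$. This gives a partition $h=(h_1\ge\dots\ge h_L)$. We call $(m,s;h)$ the \emph{type} of $\Sigma$, and define $\delta$ and the \emph{genus} $g$ by
\begin{equation}\label{eq:genus}
\delta=\sum_j h_j(n-h_j),\qquad 2g=\delta-n-m+2 .
\end{equation}

\begin{theorem}[§\ref{sec:DS}]\label{thm:B}
An effective AD-$A$ datum satisfies \textup{(H)} and \textup{(D)}. Conversely, if \textup{(H)} and \textup{(D)} hold and $g>0$, then $\Sigma$ is effective and $\dim\MB(\Sigma)=2g$.
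\end{theorem}

No genericity is assumed on the eigenvalues.

\subsubsection{Completeness}
There are two moves on types of positive genus:
\begin{align*}
\text{complement:}\quad&(m,s;h)\mapsto(m,s;h^c),\qquad h^c=(n-h_L,\dots,n-h_1);\\
\text{contraction:}\quad&(m,s;h)\mapsto\bigl(m-1,s;\,h\cup\{(m-1)s-1\}\bigr)\qquad\text{if } |h|=m .
\end{align*}
The contraction is a twist by an exponential. It is elementary, but it changes $m$, so it leaves the orbits considered in \cite{D}. For example it relates the types $(2,3;(2))$ and $(1,3;(2,2))$, two familiar Lax representations of Painlevé II. A type is \emph{reduced} if $|h|\neq m\neq|h^c|$. The moves bring any type to a reduced one, unique up to complement, which we call its \emph{reduction}.

\begin{theorem}[§\ref{sec:proofC}]\label{thm:C}
For two types of positive genus, the following are equivalent.
\begin{enumerate}[(a)]
\item They have the same reduction, up to complement.
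\item Elementary dualities carry every effective datum of the first type to a datum of the second.
\item Some irreducible connections of these types are related by a sequence of basic operations, with arbitrary intermediate singularities.
\item Some Seiberg--Witten systems of these types, with generic masses, are isomorphic as polarized integrable systems (§\ref{sec:SW}).
\end{enumerate}
\end{theorem}

Condition (d) makes no reference to operations on connections. So no other mechanism can identify the Seiberg--Witten geometries of two types with different reductions.

\subsubsection{Origin of the methods}
Encoding Stokes data by recessive solutions is a known technique; see \cite{DH} and the references there. The passage to $R(w)$ is the realization theory of linear systems \cite{Kai}. Gale duality for periodic difference operators appears in \cite{MOST,Kri}. The bracket we find is the Poisson--Lie bracket on pseudo-difference operators used in \cite{Izo}, and its derivation follows Goldman \cite{Gol}. The dimension count for Theorem \ref{thm:B} is modelled on \cite{CB}. The surfaces are in the spirit of \cite{R13,R19}, and the idea of recovering a surface from an integrable system is due to Hurtubise \cite{Hur}.

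\subsection*{Outlook}
We do not prove that our isomorphisms are hyperkähler isometries, nor that they agree pointwise with the maps induced by the Fourier transform. Theorem \ref{thm:C} classifies types, not the continuous parameters. It leaves open whether wild character varieties with different reductions can be abstractly isomorphic.

\subsection*{Structure of the article}
Section \ref{sec:data} fixes conventions. Theorems \ref{thm:A} and \ref{thm:B} are proved in sections \ref{sec:loops} and \ref{sec:DS}. Section \ref{sec:surf} attaches a birational invariant to any irreducible connection on $\mathbb P^1$, and section \ref{sec:complete} computes it for AD-$A$ data.

\section{AD-$A$ data and elementary dualities}\label{sec:data}

\subsection{Formal data and wild character varieties}
We use the language of Stokes circles as in \cite[§2]{D}. All monodromies act on horizontal sections and are taken counterclockwise in the $z$-plane.

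\begin{definition}\label{def:datum}
Let $r,s\geq1$ be coprime. An \emph{AD-$A$ datum} of rank $N$ consists of:
\begin{itemize}
\item a regular singularity at $0$, with monodromy class $\cC_0\subset\GL_N(\C)$;
\item $m\geq1$ Stokes circles $\cir{q_i}$ at $\infty$, of multiplicity one, ramification $r$ and slope $s/r$, whose leading terms are not Galois conjugate;
\item the monodromy $t_i\in\C^*$ of the formal solutions around each circle $\cir{q_i}$;
\item a tame part at $\infty$, with formal monodromy class $\cC_\infty\subset\GL_{N-b}(\C)$.
\end{itemize}
\end{definition}

These are the data of generalized AD-$A$ type of \cite{D}, with $r=1$ allowed. We use the following known facts.
\begin{enumerate}
\item[(F1)] Connections, Stokes filtered local systems and Stokes local systems form equivalent categories \cite{B21}.
\item[(F2)] If nonempty, $\MB(\Sigma)$ is a smooth symplectic variety of the expected dimension \cite{B14,BY,BY23}. For $N=b$ this dimension is $\dim\cC_0+b(n-b)-n-m+2=2g$.
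\item[(F3)] Admissible deformations of the $q_i$ induce symplectic isomorphisms \cite[§10]{B14}. The ramified case follows by pulling back along $z\mapsto z^r$, since the isomorphisms are canonical.
\end{enumerate}
The space of tuples $(q_i)$ is connected. So by (F3), $\MB(\Sigma)$ depends only on $m,s,r,\cC_0,\cC_\infty$ and the multiset $\{t_i\}$.

\subsection{Elementary dualities}\label{sec:ops}
Assume (H). For $\alpha\in\C^*$ let $\lambda(\alpha)\in\Z^n$ be the decreasing sequence formed by the sizes of the Jordan blocks of $\cC_0$ at $\alpha$, the negatives of those of $\cC_\infty$, and zeros. An integer $k\in[1,n-1]$ occurs in $h$ exactly $\sum_\alpha(\lambda_k(\alpha)-\lambda_{k+1}(\alpha))$ times, and $|h|\equiv b \bmod n$.

Put $\lambda^\vee_k(\alpha)=-\lambda_{n+1-k}(\alpha^{-1})$. Let $\mathbf 1$ be the function equal to $(1,\dots,1)$ at $\alpha=1$ and to zero elsewhere. Let $M$ be the map $z\mapsto1/z$, and $T_\alpha$ the Kummer twist with monodromy $\alpha$. The stationary phase formula \cite{Sab}, applied as in \cite[§§3--5]{D}, gives the following table, in which $m$ and $s$ do not change.
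\[
\begin{array}{c|c|c|c|c}
\text{operation}&\text{allowed if}&r&\lambda&t_i\\ \hline
T_\alpha&\text{always}&r&\lambda(\,\cdot\,/\alpha)&\alpha^rt_i\\
\widetilde F^+=FM&\text{always}&r+s&\lambda+\mathbf 1&(-1)^st_i\\
\widetilde F^-=MF&r>s&r-s&\lambda-\mathbf 1&(-1)^st_i\\
F&r<s&s-r&\lambda^\vee+\mathbf 1&(-1)^st_i\\
FMF&r=s=1&1&\lambda^\vee+2\cdot\mathbf 1&t_i
\end{array}
\]
With our orientation, $F$ and $M$ invert the tame eigenvalues; this does not affect the Young diagrams computed in \cite{D}. In the last row the intermediate connections are Fuchsian. These formulas make sense for any datum satisfying (H), effective or not, and they preserve (D).

The \emph{elementary dualities} are these operations, together with the twists by $e^{q}$, for $q$ a polynomial, that carry one AD-$A$ datum with $r=1$ to another.

\begin{lemma}\label{lem:moves}
Let $\Sigma$ have type $(m,s;h)$ with $g>0$. Elementary dualities carry it:
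\begin{enumerate}
\item to a datum with $N=b=|h|$, for which $h$ is the list of columns of $\cC_0$;
\item to a datum of the complementary type;
\item if $|h|=m$, to a datum of the contracted type.
\end{enumerate}
Conversely, if $|h|=m$, they carry any datum of the contracted type to one of type $(m,s;h)$.
\end{lemma}

\begin{proof}
(1) Conjugating $\widetilde F^\pm$ by $T_\alpha$ shifts $\lambda(\alpha)$ by $\pm(1,\dots,1)$. Make $\lambda_n(\alpha)=0$ for all $\alpha$, doing the upward shifts first. The downward shifts are then allowed, because $g>0$ forces $|h|>0$.

(2) Apply $\widetilde F^-$ until $r\le s$, then apply $F$ or $FMF$.

(3) Put $n'=(m-1)s$. If $m=1$ or $h_1\geq n'$, then either $m=1$, or $(m,s;h)=(2,2;(2))$, or $s=1$ and $h=(m-1,1)$. All these types have genus zero, so $m\geq 2$ and $h_1<n'$. After step (1) we have $r=1$. Twisting by $e^{-q_m}$ turns the last wild circle into a tame part of rank one, which adds the part $n'-1$ to $h$.

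For the converse, shift $\lambda$ so that the part $n'-1$ is represented by a class $\cC_\infty$ of rank one and the others by $\cC_0$. Then $r=1$, and we twist by $\exp(cz^s)$ with $c$ general.
\end{proof}

Both moves preserve $g$. If $|h|=|h^c|=m$ then $Ls=2$ and $h=h^c$, so the reduction is indeed unique up to complement.

\section{Wild character varieties as spaces of rational matrices}\label{sec:loops}

\subsection{Recessive and dominant solutions}
By (F3) we may assume that the nonzero exponents are $q_j=-e^{-2\pi\sqrt{-1}\,j/b}z^{s/r}$ for $j\in\Z$. Then $q_{j+b}=q_j$, and the circle of $q_j$ is determined by $j\bmod m$. Let $V$ be the space of horizontal sections on the universal cover of $\C^*$, and $A$ the monodromy. Let $d\in\mathbb R$ stand for the direction $\arg z=2\pi d/n$. Since
\[
\operatorname{Re}q_j=-|z|^{s/r}\cos\bigl(2\pi(d-j)/b\bigr),
\]
the exponent $q_j$ is the smallest near $d=j$ and the largest near $d=j+b/2$.

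\begin{definition}
A \emph{configuration} in $(V,A)$ consists of vectors $v_j\in V$ and covectors $u_i\in V^*$, indexed by $\Z$, such that $v_{j+n}=A^{-1}v_j$, $u_{i+n}=u_iA$, and the numbers $G_{ij}=u_i(v_j)$ satisfy
\begin{equation}\label{eq:band}
G_{ij}=0\ \text{ for } i<j<i+b,\qquad G_{ii}\neq0,\qquad G_{i,i+b}\neq0 .
\end{equation}
It is \emph{minimal} if the $v_j$ span $V$ and the $u_i$ span $V^*$.
\end{definition}

For general $d$ put $K_d=\bigcap_{d-b<i<d}\ker u_i$.

\begin{lemma}\label{lem:config}
Stokes filtrations on $(V,A)$ correspond bijectively to configurations, up to rescaling the $u_i$ and $v_j$. Moreover:
\begin{enumerate}
\item $t_i=\prod G_{kk}/G_{k,k+b}$, the product being over $k\in\Z/n$ with $k\equiv i\bmod m$;
\item the tame formal local system is formed by the spaces $K_d$, glued across $d=j$ by projection along $v_j$;
\item the Stokes data are irreducible if and only if the configuration is minimal and there is no subset $\varnothing\neq S\subsetneq\Z/m$ with $G_{ij}=0$ for all $i\notin S$, $j\in S$.
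\end{enumerate}
\end{lemma}

\begin{proof}
Take a configuration and a general $d$. Pair the $u_i$ for $d-b<i<d$ with the $v_j$ for $|j-d|<b/2$. By \eqref{eq:band}, $u_i(v_j)$ vanishes if $q_j<q_i$ at $d$, and is nonzero if $q_j=q_i$. So the pairing is triangular and invertible, and
\begin{equation}\label{eq:grading}
V=K_d\oplus\bigoplus_{|j-d|<b/2}\C v_j .
\end{equation}
Give $K_d$ the exponent $0$ and $v_j$ the exponent $q_j$. This grading changes in only two ways.
\begin{itemize}
\item At $d=i+b/2$, the vector $v_i$ is replaced by $v_{i+b}$. Here $q_i$ is the largest exponent, and the other summands add up to $\ker u_i$.
\item At $d=j$, the space $K_d$ changes but $K_d\oplus\C v_j=\bigcap_{j-b<i<j}\ker u_i$ does not. Here $q_j$ is the smallest exponent.
\end{itemize}
Neither change affects the associated filtration, so we obtain a Stokes filtration. The second change gives (2). The first identifies $v_i$ with $(G_{ii}/G_{i,i+b})\,v_{i+b}$ in the graded local system. Going once around a circle takes $s$ such steps, which gives (1).

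Conversely, take a Stokes filtration. Let $v_j$ span its smallest step at $d=j$, and let $\ker u_i$ be its largest proper step at $d=i+b/2$. A section generating $V_{\le q}/V_{<q}$ continues to do so when $q$ overtakes another exponent. As $d$ moves away from $j$ by at most $b/2$, the exponent $q_j$ only overtakes others. So $v_j$ generates $V_{\le q_j}/V_{<q_j}$ on that whole range, which gives \eqref{eq:band}. Dually, $u_i$ kills $V_{<q_i}$ for $i<d<i+b$. Hence $V_{\le0}$ is the common kernel of those $u_i$, with $d-b<i<d$, for which $q_i>0$, and it contains $K_d$. So \eqref{eq:grading} splits the given filtration, and the two constructions are inverse.

For (3), a subobject whose wild circles form the set $S$ contains the $v_j$ with $j\in S$ and is killed by the $u_i$ with $i\notin S$. By triangularity, any $A$-stable subspace with these two properties is compatible with \eqref{eq:grading}, so it is a subobject. The cases $S=\varnothing$ and $S=\Z/m$ give minimality.
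\end{proof}

\subsection{The transfer matrix}
To a $\Z\times\Z$ matrix with $X_{i+n,j+n}=X_{ij}$ we attach the $n\times n$ matrix $X(w)_{ij}=\sum_kX_{i,j+kn}w^k$. The periodic matrices on whose support $j-i$ is bounded below form the ring $M_n(\C(\!(w)\!))$. Those on whose support it is bounded above form $M_n(\C(\!(1/w)\!))$. The shift $\Lambda$, with $\Lambda_{i,i+1}=1$, satisfies $\Lambda^n=w$. The finitely supported column vectors form the module $P=\C[w^{\pm1}]^n$.

A rational matrix $R$ thus has two expansions $R_0,R_\infty$, both viewed as periodic matrices. Let $\mathcal R(\Sigma)$ be the variety of $R\in\GL_n(\C(w))$ such that:
\begin{enumerate}
\item[(R1)] $R_0$ is supported on $j\geq i+b$ and $R_\infty$ on $j\le i$, and the entries $R_0(k,k+b)$ and $R_\infty(k,k)$ are nonzero;
\item[(R2)] at each $\alpha\in\C^*$, the local Smith form of $R$ is $\operatorname{diag}\bigl((w-\alpha)^{-\lambda_k(\alpha)}\bigr)$;
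\item[(R3)] $t_i=(-1)^s\prod R_\infty(k,k)/R_0(k,k+b)$, over $k\in\Z/n$ with $k\equiv i \bmod m$.
\end{enumerate}
The diagonal torus $\mathbb T\subset\GL_n(\C)$ acts on both sides. Call $R$ \emph{irreducible} if it is not block triangular with respect to a proper nonempty subset of $\Z/m$.

\begin{proposition}\label{prop:transfer}
A minimal configuration with formal data $\Sigma$ exists only if \textup{(H)} holds. In that case the formula $G=R_0-R_\infty$ identifies isomorphism classes of such configurations with points of $\mathcal R(\Sigma)$, and
\[
\MB(\Sigma)\cong\mathbb T\backslash\mathcal R(\Sigma)^{\mathrm{irr}}/\mathbb T .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:band} there is a unique decomposition $G=R_0-R_\infty$ satisfying (R1). If $\chi$ is the characteristic polynomial of $A$, then $G\chi(w)=(u_i\chi(A)v_j)=0$. So $R_0\chi(w)=R_\infty\chi(w)$ is a Laurent polynomial, and $R_0,R_\infty$ are the expansions of one rational matrix $R$.

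The map $P\to V$, $c\mapsto\sum c_jv_j$, intertwines $w$ with $A$. By minimality it is onto and its kernel is $\ker G$. Now $Gc=0$ means that the two expansions of $Rc$ agree, that is, $Rc\in P$. Hence
\begin{equation}\label{eq:poles}
(V,A)\cong P/(P\cap R^{-1}P).
\end{equation}

Let $\mathcal K$ be the space of flat sections of the tame formal local system. These are the sequences $y_l\in\bigcap_{l-b\le i<l}\ker u_i$ with $y_{l+1}-y_l\in\C v_l$. It has dimension $N-b$, and its monodromy is $(y_l)\mapsto(Ay_{l+n})$. For $p\in P$ put $c^0=R_0^{-1}p$ and $c^\infty=R_\infty^{-1}p$, and define the finite sums
\[
y_l=-\sum_{j\geq l}c^0_jv_j-\sum_{j<l}c^\infty_jv_j .
\]
For $l-b\le i<l$ we have $u_i(y_l)=-p_i+p_i=0$. Also $y_{l+1}-y_l=(c^0_l-c^\infty_l)v_l$. So we get a map $P\to\mathcal K$ which intertwines $w$ with the monodromy.

If $y=0$ then $c^0=c^\infty$, so $p\in RP$. Conversely, if $p=Rc$ with $c\in P$, then $y_l=-\sum c_jv_j=0$ by \eqref{eq:poles}. So $P/(P\cap RP)$ embeds in $\mathcal K$. By (R1), $\det R$ has order $b$ at $0$ and order $0$ at $\infty$, so it has $b$ more poles than zeros in $\C^*$. Therefore $P/(P\cap RP)$ has dimension $N-b$, and
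\begin{equation}\label{eq:zeros}
\mathcal K\cong P/(P\cap RP).
\end{equation}

By \eqref{eq:poles} and \eqref{eq:zeros}, the poles and zeros in the Smith form of $R$ at $\alpha$ give the Jordan blocks of $\cC_0$ and $\cC_\infty$ respectively. This proves (H) and (R2). Condition (R3) is Lemma \ref{lem:config}(1).

Conversely, $R$ gives a minimal configuration in $V=P/\ker G$: take for $v_j$ the images of the basis vectors, and for $u_i$ the rows of $G$. All these constructions use linear algebra of constant rank, so they are algebraic in families. The last assertion follows from Lemma \ref{lem:config}(3).
\end{proof}

\subsection{The symplectic form}
In the $k$-th sector between singular directions, the Stokes data have a canonical grading. Choose graded frames $f_k\colon V\to\C^N$ such that the $f_kf_{k-1}^{-1}$ are the Stokes matrices. A tangent vector to $\MB$ is represented by a deformation fixing $A$ and the formal monodromy; put $\gamma_k=f_k^{-1}\dot f_k$. In the quasi-Hamiltonian two-form of \cite{B14,BY}, the terms involving the monodromies then drop out. What remains is, up to a universal sign,
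\[
\Omega(\gamma,\gamma')=\tfrac12\sum_k\bigl(\tr\gamma_k\gamma'_{k-1}-\tr\gamma'_k\gamma_{k-1}\bigr),
\]
summed over one turn.

Regard $\gamma$ as a step function of $d$, with $\gamma(d+n)=A^{-1}\gamma(d)A$. Let $\mathfrak n$ be the sheaf of endomorphisms that strictly lower the Stokes filtration. The jump $\Delta\gamma(d)$ lies in $\mathfrak n_d$, and $\tr(\mathfrak n_d\mathfrak n_d)=0$. Summation by parts, and the definition of $u_i$ and $v_j$, give
\begin{equation}\label{eq:omega}
\Omega(\gamma,\gamma')=\sum_{d\bmod n}\tr\bigl(\Delta\gamma(d)\,\gamma'(d)\bigr),\qquad
\dot v_j=-\gamma(j)v_j,\qquad \dot u_i=u_i\gamma(i+b/2),
\end{equation}
where either one-sided value may be used.

These formulas make sense for every equivariant step function with jumps in $\mathfrak n$. They do not change when we add one with values in $\mathfrak n$. Modulo the latter, every such step function is a tangent vector, because $H^1(S^1,\mathfrak n)$ is the direct sum of the Lie algebras of the Stokes groups \cite{LR}. We may therefore compute with all of them.

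By Proposition \ref{prop:transfer}, every covector on $\MB(\Sigma)$ has the form
\[
\varphi(\dot R)=\Tr(\Phi_0\dot R_0)-\Tr(\Phi_\infty\dot R_\infty)
\]
and vanishes on the torus orbits. Here $\Phi=(\Phi_0,\Phi_\infty)$ is a pair of Laurent series at $0$ and $\infty$, and $\Tr$ is the sum of $n$ consecutive diagonal entries. For a pair $X=(X_0,X_\infty)$, let $\Pi(X)$ be the strictly lower triangular part of $X_0$ plus the strictly upper triangular part of $X_\infty$. It is a Laurent polynomial.

\begin{proposition}\label{prop:ham}
The vector dual to $\varphi$ under $\Omega$ is, modulo the torus actions,
\[
\xi(R,\Phi)=\Pi(R\Phi)\,R-R\,\Pi(\Phi R).
\]
\end{proposition}

\begin{proof}
By (R1), the entries $\Phi_0(j,i)$ with $j<i+b$ and $\Phi_\infty(j,i)$ with $j>i$ contribute neither to $\varphi$ nor to $\xi$. We may assume that they vanish. Then $\varphi=\sum\varphi_{ij}\dot G_{ij}$ over one period, where $\varphi_{ij}=\Phi_0(j,i)+\Phi_\infty(j,i)$. Vanishing on the torus orbits means $\sum_j\varphi_{ij}G_{ij}=\sum_i\varphi_{ij}G_{ij}=0$.

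Let $\varepsilon_{ij}(d)$ be $1$ if $i+b/2<d<j$, be $-1$ if $j<d<i+b/2$, and be $0$ otherwise. Put
\[
\gamma(d)=\sum_{i,j\in\Z}\varphi_{ij}\,\varepsilon_{ij}(d)\,v_j\otimes u_i .
\]
It jumps by $(\sum_j\varphi_{ij}v_j)\otimes u_i$ at $i+b/2$, and by $-v_j\otimes(\sum_i\varphi_{ij}u_i)$ at $j$. These jumps are traceless, so they lie in $\mathfrak n$. By \eqref{eq:omega},
\[
\Omega(\gamma,\gamma')=\sum\varphi_{ij}\,u_i\bigl(\gamma'(i+b/2)-\gamma'(j)\bigr)v_j=\varphi(\gamma').
\]
So $\gamma$ is the vector dual to $\varphi$.

We have $G_{ij}=R_0(i,j)$ for $j\geq i+b/2$, and $G_{ij}=-R_\infty(i,j)$ for $j\le i+b/2$. Substituting in \eqref{eq:omega} gives, up to rescalings,
\[
\dot u_k=\sum_i\Pi(R\Phi)_{ki}\,u_i,\qquad \dot v_l=-\sum_jv_j\,\Pi(\Phi R)_{jl}.
\]
Thus $\dot G=\xi_0-\xi_\infty$. The matrices $\Pi(R\Phi)-R_0\Phi_0$ and $\Pi(\Phi R)-\Phi_0R_0$ are upper triangular, so $\xi_0$ is supported on $j\geq i+b$. Similarly $\xi_\infty$ is supported on $j\le i$. Hence $\dot R=\xi$.
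\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
A twist by $e^q$ does not change the Stokes data, and $T_\alpha$ multiplies them by fixed scalars. Both preserve $\Omega$.

For the other operations put $f=w/(w-1)$, and let $X\mapsto X^\sigma$ be the ring isomorphism $X^\sigma_{ij}=X_{-i,-j}$. It sends $w$ to $1/w$ and exchanges the two expansions. Define
\begin{equation}\label{eq:maps}
\widetilde F^\pm\colon R\mapsto f^{\pm1}R,\qquad
F\colon R\mapsto f\Lambda^{-b}(R^\sigma)^{-1},\qquad
FMF\colon R\mapsto f^2\Lambda^{-b}(R^\sigma)^{-1}.
\end{equation}

The expansions of $f$ begin with $-\Lambda^n$ at $0$ and with $1$ at $\infty$. So multiplication by $f$ replaces $(b,\lambda,t_i)$ by $(b+n,\lambda+\mathbf 1,(-1)^st_i)$ in (R1)--(R3). The map $R\mapsto\Lambda^{-b}(R^\sigma)^{-1}$ replaces it by $(-b,\lambda^\vee,t_{-i})$. Comparing with the table of §\ref{sec:ops}, each map \eqref{eq:maps} is an isomorphism $\mathcal R(\Sigma)\to\mathcal R(\Sigma')$, up to relabelling the $t_i$. It respects irreducibility and the torus orbits, so it induces $\MB(\Sigma)\cong\MB(\Sigma')$.

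The following table shows how covectors are transported, and the sign relating the image of $\xi(R,\Phi)$ to $\xi(R',\Phi')$.
\[
\begin{array}{c|cccc}
R'&fR&\Lambda^kR&R^{-1}&R^\sigma\\ \hline
\Phi'&\Phi/f&\Phi\Lambda^{-k}&-R\Phi R&-\Phi^\sigma\\
\text{sign}&+&+&-&-
\end{array}
\]
For the first column, $R\Phi$ and $\Phi R$ do not change. For the second and fourth, $\Pi$ commutes with conjugation by $\Lambda$ and with $\sigma$. For the third,
\[
\xi(R',\Phi')=-\Pi(\Phi R)R^{-1}+R^{-1}\Pi(R\Phi)=R^{-1}\xi(R,\Phi)R^{-1},
\]
whereas the image of $\xi$ is $-R^{-1}\xi R^{-1}$. In each map \eqref{eq:maps} the signs multiply to $+$. By Proposition \ref{prop:ham}, the isomorphisms are symplectic. \qed

\begin{remark}
If $\cC_0$ and $\cC_\infty$ have no common eigenvalue, there is no tame subobject or quotient, so every configuration is minimal. This holds at both ends of the three dualities of \cite{BMSSS}. For these, \eqref{eq:maps} also identifies the reducible Stokes data.
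\end{remark}

\section{Effectivity}\label{sec:DS}

We prove Theorem \ref{thm:B}. Condition (H) is necessary by Proposition \ref{prop:transfer}, and (D) is the determinant of the monodromy relation. Now assume (H), (D) and $g>0$. By Lemma \ref{lem:moves}(1) and Theorem \ref{thm:A}, we may assume that $N=b$ and that $\cC_0$ has columns $h_j<n$, with eigenvalues $\alpha_j$.

A configuration is then determined, up to rescaling the $u_i$, by vectors $v_j$ such that all $\Delta_k=\det(v_k,\dots,v_{k+b-1})$ are nonzero. Let $\mathcal Z$ be the variety of such tuples $(A,v_1,\dots,v_n)$ with $A\in\overline{\cC_0}$. It is irreducible of dimension $\dim\cC_0+nb=\delta+b^2$. The formal monodromies
\[
t_i=(-1)^{s(b-1)}\prod_{k\equiv i}\Delta_k/\Delta_{k+1}
\]
map it to the $(m-1)$-dimensional variety defined by (D). So every component of a fibre $\mathcal Z_t$ has dimension at least $\delta+b^2-m+1$. We show that $\mathcal Z_t$ is nonempty, and that its points which are reducible or have $A\notin\cC_0$ form a subset of smaller dimension.

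\subsection{The fibres are nonempty}
Fix $j$ and consider configurations in $\C^{h_j}$ with monodromy the scalar $\alpha_j$. Their minors $\Delta_1,\dots,\Delta_n$ can take any nonzero values, up to a common factor. Indeed, write $(v_1,\dots,v_n)=(\mathrm{Id}\,|\,Z)$ and reverse the rows of $Z$. Up to fixed factors, $\Delta_2,\dots,\Delta_n$ become distinct solid minors of $Z$ touching the first row or column. Each entry of $Z$ is the lower right corner of exactly one such minor, and enters it linearly, with a smaller such minor or $1$ as coefficient. So the entries can be solved for one at a time.

The relations among $h_j+1$ consecutive vectors form the columns of a periodic matrix $D_j$ supported on $0\le \text{row}-\text{column}\le h_j$, with
\[
D_j(k+h_j,k)/D_j(k,k)=(-1)^{h_j}\Delta_k/\Delta_{k+1}.
\]
These $n$ ratios are arbitrary, subject to one condition on their product.

Put $D=D_1\cdots D_L$ and $V=P/DP$. The extreme diagonals of $D$ have no zero entry, so any $b$ consecutive basis vectors of $P$ give a basis of $V$. The operator $A=w$ preserves a flag with graded pieces $P/D_jP$, on which it acts by $\alpha_j$. Hence $A\in\overline{\cC_0}$ and we have a point of $\mathcal Z$. Its formal monodromies are $t_i=(-1)^s\prod_{k\equiv i}D(k+b,k)/D(k,k)$. Varying $D_L$ alone, we obtain every $t$ satisfying (D).

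\subsection{The dimension estimate}
Stratify $\mathcal Z_t$ according to the composition series. Suppose there are $k$ factors, the $\nu$-th having $m_\nu$ circles and monodromy class $\cC^\nu$. Define $n_\nu=sm_\nu$, $b_\nu=rm_\nu$ and $\delta_\nu=\dim\cC^\nu+n_\nu b_\nu-b_\nu^2$. A point of the stratum is given by:
\begin{itemize}
\item a flag, depending on $\sum_{\nu'<\nu}b_\nu b_{\nu'}$ parameters;
\item irreducible configurations on the graded pieces, depending on $\sum_\nu(\delta_\nu+b_\nu^2-m_\nu+1)$ parameters by (F2);
\item lifts of the vectors, depending on $\sum_{\nu'<\nu}n_\nu b_{\nu'}$ parameters;
\item a lift of the monodromy, depending on at most $\frac12(\dim\cC_0-\sum_\nu\dim\cC^\nu)$ parameters.
\end{itemize}
The last bound is \cite[Prop.~1.2]{Lus}: the elements of a class $\cC$ in a parabolic subgroup with given Levi component $x$ form a set of dimension at most half the difference between $\dim\cC$ and the dimension of the Levi class of $x$.

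Since $n_\nu b_{\nu'}=n_{\nu'}b_\nu$, the total is at most $b^2+\frac12(\delta+\sum\delta_\nu)-m+k$. So the theorem follows from the next lemma.

\begin{lemma}
If $k\geq2$, or if $k=1$ and $\cC^1\neq\cC_0$, then $\delta-\sum\delta_\nu>2(k-1)$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. Let $k\geq2$ and suppose that the inequality fails. We show that $\delta\le n+m-2$, contradicting $g>0$.

For each $\nu$, list the Jordan block sizes of $\cC^\nu$ at each $\alpha$, padded with zeros to length $n_\nu$. This gives a group $I_\nu$ of $n_\nu$ functions $\mu_x\colon\C^*\to\Z$. In each group the average of $|\mu_x|=\sum_\alpha\mu_x(\alpha)$ is $r/s$. With $\|\cdot\|$ the $\ell^1$ norm, we have $\delta_\nu=\sum_{x<y\text{ in }I_\nu}\|\mu_x-\mu_y\|$.

The sum $\delta'$ of $\|\mu_x-\mu_y\|$ over all pairs is the analogue of $\delta$ for the class $\bigoplus\cC^\nu\subset\overline{\cC_0}$. Hence
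\[
\delta\geq\delta'=\sum_\nu\delta_\nu+\sum_{\nu<\nu'}E_{\nu\nu'},\qquad
E_{\nu\nu'}=\sum_{x\in I_\nu,\;y\in I_{\nu'}}\|\mu_x-\mu_y\| .
\]
Each $E_{\nu\nu'}$ is even, because the averages agree. Join $\nu$ and $\nu'$ by $E_{\nu\nu'}/2$ edges. Two groups are not joined exactly when both are constant with the same value, so the graph is complete multipartite. Note that a constant group forces $s=1$, and so $n=m$.

If there is no edge, all $\delta_\nu$ vanish, and $\delta\le2(k-1)\le n+m-2$.

Otherwise the graph is connected. Our assumption then forces $\delta=\delta'$ and makes the graph a tree, hence a star with simple edges. Suppose that a leaf is constant, with value $c$; this is automatic for $k\geq3$. Then all leaves have the value $c$, and $\sum_x\|\mu_x-c\|\le2$. So $\delta\le2(n-1)=n+m-2$.

It remains to treat $k=2$ with neither group constant. Every $x$ then contributes at least $1$ to $E_{12}=2$. So both groups are equal to $\{c,c'\}$ with $\|c-c'\|=1$. Thus $\delta=n=4$, and $\delta\le n+m-2$ because $m\geq2$.
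\end{proof}

\section{Basic operations and rational surfaces}\label{sec:surf}

\subsection{Minimal pairs}
Let $(z,y)$ be the coordinates on $T^*\mathbb A^1$, and $\omega=dy\wedge dz$. A \emph{model} is a smooth projective surface $X$ with function field $\C(z,y)$ on which $\omega$ has no zeros. We write $Y$ for the polar divisor of $\omega$, so $K_X=-Y$.

A \emph{pair} is a model with a class $C\in\Pic X$. An \emph{equivalence} of pairs is a birational map which preserves $\omega$ up to a constant, and for which the two classes have the same pullback to a common resolution. A pair is \emph{minimal} if $C\cdot E>0$ for every irreducible curve $E$ with $K_X\cdot E<0$.

\begin{lemma}\label{lem:min}
An equivalence between minimal pairs is an isomorphism.
\end{lemma}

\begin{proof}
Let $X\leftarrow Z\to X'$ be the minimal resolution of indeterminacy. If $Z\neq X$, some $(-1)$-curve of $Z$ is contracted in $X$ but has a curve $E'$ as its image in $X'$. Then $C'\cdot E'=0$ and $K_{X'}\cdot E'\le-1$, a contradiction. So the map is regular, and by symmetry so is its inverse.
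\end{proof}

\subsection{The pair attached to formal data}
Take any irreducible connection of rank $N$, and a finite set $\mathbf a\subset\mathbb P^1$ containing $\infty$ and the singularities. Its \emph{columns} are those of the Young diagrams of all its formal monodromies over $\mathbf a$. A nonsingular point thus carries one column, of height $N$. We also allow finitely many extra columns of height zero.

Let $h_e$ be the height of a column $e$, and $r_e$ the ramification of its circle. A family of integers $(k_e)$ is \emph{balanced} if $\sum_{e\text{ over }p}r_ek_e$ does not depend on $p\in\mathbf a$. The family $(h_e)$ is balanced.

\begin{definition}
A \emph{realization} is a choice of \emph{masses} $\rho_e\in\C$ such that $\sum k_e\rho_e\neq0$ for every balanced family not proportional to $(h_e)$.
\end{definition}

Let $e$ lie on the circle $\cir q$ over $p$, and write the local coordinate at $p$ as $\zeta^{r_e}$. The substitution
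\begin{equation}\label{eq:line}
y\,dz=dq+\rho_e\frac{d\zeta}\zeta+\tau\,d\zeta,
\end{equation}
with $\tau$ an indeterminate, defines a divisorial valuation $E_e$ of $\C(z,y)$. It has multiplicity $r_e$ in the fibre over $p$, and $\omega=d\tau\wedge d\zeta$ has neither a zero nor a pole along it. Distinct columns give distinct valuations.

Start from the ruled surface compactifying $T^*\mathbb P^1(\mathbf a)$, and blow up until all the $E_e$ appear. All centres lie on the polar divisor, since otherwise $\omega$ would vanish along $E_e$. So the result $X$ is a model. The group $\Pic X$ is generated by the section $y=\infty$ and the components of the fibres over $\mathbf a$, and the only relations say that the fibres are equivalent. Hence there is a unique class $C$ such that
\[
C\cdot E_e=h_e\ \text{ for all } e,\qquad C\cdot B=0\ \text{ for every other generator } B .
\]
This characterization is stable under further blow-ups. We call $(X,C)$ the pair of the realization.

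Two changes preserve both the condition on the masses and the pair, up to equivalence. The first is to add a column of height zero whose mass is $\mathbb Q$-independent of the others, or to remove a column of height zero. The second is to add a nonsingular point $p$ to $\mathbf a$ with mass $0$; then $E_e$ is the fibre $z=p$.

\begin{proposition}\label{prop:inv}
Suppose that two irreducible connections are related by basic operations. Then the pair of any realization of the first is equivalent to the pair of some realization of the second.
\end{proposition}

\begin{proof}
We treat one operation at a time, enlarging $\mathbf a$ when necessary.

A Möbius transformation lifts to $T^*\mathbb P^1$. A twist keeps the heights of the columns, and shifts the exponents by the polar parts of a rational function $f$; we use the map $y\,dz\mapsto y\,dz+df$. In both cases the map preserves $\omega$, the ruling and the section $y=\infty$. It sends each $E_e$ to the valuation of the corresponding column, with the same mass. So it is an equivalence.

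For the Fourier transform we first \emph{normalize} the realization. At each finite $p\in\mathbf a$, distinguish the first column with eigenvalue $1$ on the tame circle, adding a column of height zero if there is none. Adding a logarithmic form to $y\,dz$ is an equivalence, and changes no balanced sum, by the residue theorem. So we may give all distinguished columns the mass $0$. Their valuations are then the lines $z=p$ in $\mathbb A^2$.

The remaining columns are those of the modified formal data of \cite[§3.1]{D}, and we call them \emph{modified}. Balanced families correspond to arbitrary families of integers on the modified columns. The boundary curves of a smooth compactification of $\mathbb A^2$ form a basis of its Picard group. Hence $C$ is characterized as follows:
\begin{equation}\label{eq:char}
\begin{gathered}
C\cdot E_e=h_e\ \text{ for the modified columns,}\\
C\cdot B=0\ \text{ for every other divisor $B$ at infinity of } \mathbb A^2 .
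\end{gathered}
\end{equation}

The stationary phase formula says that $F$ preserves the modified columns and applies the Legendre transform to their circles \cite{Sab,Ar}. The Legendre transform is induced by the map $(z',y')=\pm(y,-z)$, for which
\[
y'dz'=y\,dz-d(zy).
\]
Apply this map to \eqref{eq:line}. The polar part becomes the Legendre transform of $q$, and the residue is unchanged. Since $\omega$ is preserved, the first indeterminate coefficient is again that of $d\zeta$. So $E_e$ goes to the valuation of the corresponding column, with the same mass.

This computation requires $\rho_e\neq0$ when the circle is tame at finite distance or is $\cir{cz}_\infty$ with $c\in\C$. But $\rho_e=0$ would force $e$ to be the only modified column of positive height. The connection would then be $e^{cz}$, whose Fourier transform is not a connection.

Finally, give the mass $0$ to the distinguished columns of the Fourier transform. We obtain a normalized realization of it, and the map is an equivalence by \eqref{eq:char}.
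\end{proof}

\section{Completeness of the dualities}\label{sec:complete}

\subsection{The surface of a reduced type}
Let $(m,s;h)$ be reduced, with $g>0$. Write $|h|=m(\kappa s+a)$ with $1\le a\le s$. All parts are smaller than $n$, so $L>\kappa$. Put
\[
a'=s-a,\qquad h_*=h_{\kappa+1},\qquad \mu=(h_{\kappa+2},\dots,h_L),\qquad \mu'=(n-h_\kappa,\dots,n-h_1).
\]
Then
\begin{equation}\label{eq:hstar}
h_*=ma+|\mu'|-|\mu|,\qquad \mu_j\le h_*,\qquad \mu'_j\le n-h_* .
\end{equation}
We write $\ell$ for the number of parts of a partition. Being reduced means the following.
\begin{itemize}
\item If $s\geq2$: $a'\geq2$ when $\mu=\varnothing$, and $a\geq2$ when $\mu'=\varnothing$. In this case the complement exchanges $(a,\mu)$ and $(a',\mu')$.
\item If $s=1$, so that $(a,a')=(1,0)$: $\mu'\neq\varnothing$ and $\ell(\mu)\geq2$.
\end{itemize}

Starting from Lemma \ref{lem:moves}(1), move the $\kappa$ tallest columns to infinity, and twist so that $h_*$ has eigenvalue $1$. The slope becomes $s/a$. The modified columns are now $\mu$ on $\cir0_0$, $\mu'$ on $\cir0_\infty$, and one column of height $1$ on each wild circle. We describe the pair of a normalized realization of this datum.

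Take the fan with rays $(1,0)$, $(0,1)$ and $(-a,-a')$. Add the ray $(1,-1)$ if $\mu\neq\varnothing$, and the ray $(-1,1)$ if $\mu'\neq\varnothing$. Its minimal resolution is a toric compactification of $\mathbb A^2$. Along the divisor of a ray $u$, the form $\omega$ has a pole of order $1-u_1-u_2$. Let $W,Y_0,Y_\infty$ be the divisors of $(-a,-a')$, $(1,-1)$, $(-1,1)$. Now perform the following blow-ups.
\begin{itemize}
\item Blow up one point of $Y_0$ for each part of $\mu$, and one point of $Y_\infty$ for each part of $\mu'$. These are the distinct points where $zy=\pm\rho_e\neq0$.
\item The branch \eqref{eq:line} of a wild circle meets $W$ transversally, at a point determined by the leading term of $q_i$. These $m$ points are distinct. Blow up $s+1$ times along each branch. This creates a \emph{wild chain} of $(-2)$-curves with multiplicities $s,\dots,1$ in $Y$, followed by the curve $E_e$.
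\end{itemize}
Call the result $X$, and let $C$ be the class \eqref{eq:char}. The boundary of $\mathbb A^2$ in $X$ consists of $Y$ and the $(-1)$-curves $E_e$.

\begin{lemma}\label{lem:surface}
\begin{enumerate}
\item $W$ is the only component of $Y$ with the maximal multiplicity $s+1$, and the others form $m+2$ chains attached to $W$. All components have self-intersection at most $-2$.
\item $C=\sum c_BB$, summed over the boundary curves, with all $c_B\geq0$ and with $c_B>0$ on $Y$. If $E_e$ meets the component $D$ of $Y$, then $h_e\le c_D$.
\item $C^2=2g-2$, and the pair $(X,C)$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s\geq2$, and consider the cone between $W$ and $(1,-1)$, or $(1,0)$ if $\mu=\varnothing$. Its index is $s$ or $a'$, hence at least $2$. So the minimal resolution inserts at least one ray, and the inserted curves have self-intersection at most $-2$.

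The inserted rays are indecomposable lattice points of the cone. They therefore lie between $(0,-1)$ and $W$, and in the triangle spanned by $0$ and the two generators. So they satisfy $0<-u_1-u_2<s$. The same holds on the other side of $W$.

It follows that $W^2<0$ on the toric surface, and so $W^2\le-1-m$ on $X$. The toric neighbours of $Y_0$ are $(1,0)$ and $(0,-1)$, so $Y_0^2=-1-\ell(\mu)$. Likewise $Y_\infty^2=-1-\ell(\mu')$.

For $s=1$ the fan is already smooth. We find $W^2=-m=-n\le-2$, $Y_0^2=-\ell(\mu)$ and $Y_\infty^2=-1-\ell(\mu')$.

(2) Consider the polygon with vertices
\[
(0,0),\quad(0,h_*),\quad(|\mu|,\,h_*+|\mu|),\quad(n-h_*+|\mu'|,\,|\mu'|),\quad(n-h_*,0).
\]
Its edges normal to $Y_0,W,Y_\infty$ have lattice lengths $|\mu|,m,|\mu'|$. Pull back its toric divisor, and subtract each exceptional divisor with the height of the corresponding column as multiplicity. The result satisfies \eqref{eq:char}, so it is $C$.

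The polygon contains $(1,0)$ and $(0,1)$, so $c_B>0$ on the toric components of $Y$. In particular
\[
c_{Y_0}=h_*,\qquad c_{Y_\infty}=n-h_*,\qquad c_W=maa'+a|\mu|+a'|\mu'| .
\]
We have $c_{E_e}=c_D-h_e$, which is nonnegative for the tame columns by \eqref{eq:hstar}. Along a wild chain and its curve $E_e$, the coefficients are $c_W-1,\dots,c_W-s-1$. It remains to check that $c_W\geq s+1$.

For $s=1$ we have $c_W=|\mu|\geq2$. Let $s\geq2$. If $\mu$ and $\mu'$ are both nonempty, then $c_W\geq aa'+s$. If only $\mu$ is empty, then $a'\geq2$ and $c_W\geq aa'+a'>s$; the case of $\mu'$ is symmetric. If both are empty, then $a,a'\geq2$ are coprime, so $aa'>s$.

(3) We have
\[
C^2=\sum_ec_{E_e}h_e=\sum\mu_j(h_*-\mu_j)+\sum\mu'_j(n-h_*-\mu'_j)+m(c_W-s-1).
\]
By \eqref{eq:hstar} this equals $\delta-n-m=2g-2$.

Let $E$ be irreducible with $K_X\cdot E<0$. By (1) and adjunction, $E$ is not a component of $Y$. If $E=E_e$ then $C\cdot E=h_e>0$. Otherwise $E$ is not a boundary curve, and it meets $Y$, so $C\cdot E>0$ by (2).
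\end{proof}

\begin{proposition}\label{prop:recover}
The isomorphism class of $(X,Y,C)$ determines the reduced type up to complement.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:surface}(1) it determines $W$, $s$ and $m$. We attach a partition to each chain. If the chain has no component of multiplicity one, the partition is empty. Otherwise let $D$ be that component. Take the $-1-D^2$ smallest numbers $C\cdot E$, where $E$ runs over the $(-1)$-curves meeting $D$.

Such a curve is either some $E_e$, of degree $h_e\le c_D$, or is not in the boundary, in which case its degree is at least $c_D$. So these numbers are the smallest heights of the columns on $D$. Each wild chain gives the partition $(1)$.

Let $s\geq2$. The two other chains give $\mu$ and $\mu'$. Record also, for each chain, the multiplicity $1+k$ of its component adjacent to $W$. For a wild chain, $k=s-1$. On the side of $\mu$, this component is a ray $(-p,-q)$ with $qa-pa'=1$ and $k=p+q$, so $ka\equiv1\bmod s$. On the other side, $ka'\equiv1\bmod s$.

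Remove $m$ copies of $(s-1,(1))$ from the multiset of these labels. What remains determines the unordered pair $\{(a,\mu),(a',\mu')\}$. By \eqref{eq:hstar}, this determines $h$ up to complement.

Let $s=1$. Removing $m$ copies of $(1)$ leaves the partitions $(n-h_\kappa,\dots,n-h_1)$ and $(h_{\kappa+3},\dots,h_L)$, which the complement exchanges. So, up to complement, we know $\kappa$ and all the parts except $h_{\kappa+1}$ and $h_{\kappa+2}$. Their sum is determined by $|h|=m(\kappa+1)$, and the sum of their squares by $C^2$.
\end{proof}

\begin{remark}
The diagram $\Gamma_+$ of \cite[§6]{D} is a coarser invariant. The reduced types $(1,9;(2))$ and $(1,7;(3))$ both give one vertex with three loops, but they are not related by basic operations.
\end{remark}

\subsection{Seiberg--Witten systems}\label{sec:SW}
Let $(X,C)$ be the pair of a realization of an effective AD-$A$ datum with $g>0$. By Proposition \ref{prop:inv} it is equivalent to a pair as above, so $C^2=2g-2$.

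A \emph{spectral curve} is a smooth connected curve in $|C|$ disjoint from $Y$. Suppose that one exists. It has genus $g$, and $\omega$ identifies its normal bundle with its canonical bundle. Since $H^1(\mathcal O_X)=0$, the system $|C|$ has dimension $g$, cuts out the complete canonical system, and has no base points.

Let $\pi\colon\mathcal S\to\mathcal B$ be the family of spectral curves, and $J\to\mathcal B$ its Jacobian. The identifications $T_\beta\mathcal B\cong H^0(K_{\mathcal S_\beta})$ define the usual symplectic form on $J$. We call $J\to\mathcal B$ the \emph{Seiberg--Witten system} of the realization. An \emph{isomorphism} of such systems is an isomorphism of principally polarized abelian schemes, over nonempty Zariski open subsets of the bases, which preserves the symplectic forms up to a constant.

\begin{lemma}\label{lem:exist}
Every type of positive genus has a realization admitting spectral curves.
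\end{lemma}

\begin{proof}
Take $r=|h|/m$ and $\theta=zy$. Choose very general $\rho_1,\dots,\rho_L$, and put $\pi_k=\prod_j(\theta-\rho_j)^{\max(h_j-k,0)}$. Then $\deg\pi_k\le r(n-k)/s$, strictly if $0<k<n$. Consider the polynomials
\[
\sum_{k=0}^nz^kQ_k(\theta),\qquad \pi_k\mid Q_k,\qquad\deg Q_k\le r(n-k)/s .
\]
They define a linear system on the toric surface of their Newton triangle, blown up at the points $(\theta,z)=(\rho_j,0)$. It has no base points, as the members $\pi_0$, $z^{h_j}\pi_{h_j}$ and $z^n$ show. Its self-intersection is $\delta>0$. By Bertini's theorem, a general member is smooth and connected, with $m$ distinct branches at infinity.

These branches define exponents $q_i$ and masses as in \eqref{eq:line}. For $s\mid k$ and $0<k<n$, vary the coefficient of $z^k\theta^{r(n-k)/s-1}$. This fixes the $q_i$ and moves the $m$ new masses by a Vandermonde matrix of rank $m-1$. So for a very general member, the residue theorem is the only rational relation among the masses. They form a realization of any datum with these $q_i$ and columns, and effective such data exist by Theorem \ref{thm:B}. The chosen member is a spectral curve.
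\end{proof}

\begin{proposition}\label{prop:torelli}
Two Seiberg--Witten systems are isomorphic if and only if their pairs are equivalent.
\end{proposition}

\begin{proof}
An equivalence identifies the linear systems and preserves $\omega$ up to a constant, so it gives an isomorphism. Conversely, suppose we are given an isomorphism.

If $g=1$, the curve $E_e$ of a wild column is a section of the pencil $|C|$. So $(X,\omega)$ is birational to $J$ over the base, and the claim follows.

Let $g\geq2$. By the Torelli theorem over the function field of $\mathcal B$ \cite{Ser}, the isomorphism is induced up to sign by one between the families of curves. We use it to identify $\mathcal S$ and $\mathcal S'$, after shrinking $\mathcal B$. Let $\eta,\eta'$ be the pullbacks of $\omega,\omega'$ to $\mathcal S$.

The map $T_\beta\mathcal B\to H^0(K_{\mathcal S_\beta})$ is given by contraction with $\eta$, and it is determined by the symplectic form of $J$. So after rescaling $\omega'$, the closed form $\eta-\eta'$ is killed by vertical vectors. It is therefore equal to $\pi^*\psi$ for a two-form $\psi$ on $\mathcal B$. We claim that $\psi=0$.

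We have $\eta\wedge\eta=\eta'\wedge\eta'=0$. Contracting with a vertical vector $v$ gives $\iota_v\eta\wedge\pi^*\psi=0$. As $v$ varies along $\mathcal S_\beta$, the covectors $\iota_v\eta$ span $T^*_\beta\mathcal B$. For $g\geq3$ this forces $\psi=0$.

For $g=2$, the system $|C|$ defines a map $X\to\mathbb P^2$ of degree two. Its covering involution $j$ induces the hyperelliptic involution on each spectral curve. So the pullback of $j^*\omega+\omega$ to $\mathcal S$ is killed by vertical vectors, which forces $j^*\omega=-\omega$. Thus $\eta$ and $\eta'$ are both anti-invariant under the hyperelliptic involution, while $\pi^*\psi$ is invariant. Again $\psi=0$.

The general fibres of $\mathcal S\to X$ are open subsets of hyperplanes in $|C|$, so they are irreducible. They are the leaves of $\ker\eta$. Hence $\eta=\eta'$ yields a birational map $X\dashrightarrow X'$ preserving the two-forms and sending general spectral curves to general spectral curves. Both systems are free of base points, so this map is an equivalence.
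\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{sec:proofC}
Lemma \ref{lem:moves} gives (a)$\Rightarrow$(b). Effective data of each type exist by Theorem \ref{thm:B}, so (b)$\Rightarrow$(c). Lemma \ref{lem:exist} and Propositions \ref{prop:inv} and \ref{prop:torelli} give (b)$\Rightarrow$(d).

Assume (c) or (d). By Proposition \ref{prop:inv} or \ref{prop:torelli}, the two types have realizations with equivalent pairs. By Lemma \ref{lem:moves} and Proposition \ref{prop:inv}, we may replace these by the pairs of the two reductions, which are minimal by Lemma \ref{lem:surface}. They are then isomorphic by Lemma \ref{lem:min}, and the isomorphism preserves $Y$. Proposition \ref{prop:recover} gives (a). \qed

\end{document}
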